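# Quantum Chow rings with integer coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich, Graber and Vistoli defined the orbifold quantum product on Chow groups with rational coefficients, and lifted its degree zero part to integer coefficients. We extend their integral ring to curves of all degrees. The construction applies to every smooth projective variety and every quotient stack of one by a finite group. More generally, it applies to the curves contracted by a proper representable morphism. When the anticanonical class is nef, the resulting ring is an integral form of the usual small quantum Chow ring.

## 1. Introduction

### Previous results

Let $X$ be a smooth separated Deligne–Mumford (DM) stack over $\mathbb C$, with cyclotomic inertia stack $I$. When $X$ has projective coarse space, Abramovich, Graber and Vistoli constructed an associative quantum product on $A^*(I)_{\mathbb Q}$ [AGV1, AGV2]. Their main result [AGV1, §6.1], which needs no projectivity, lifts the **degree zero** part of this product to Kresch's integral Chow group $A^*(I)$.

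Edidin–Jarvis–Kimura [EJK] gave another construction for quotient stacks, which also covers K-theory. Fu–Nguyen [FN] treated rational higher Chow groups. These results also concern degree zero.

In positive degree, integrality is classical for homogeneous varieties [FP]. In singular cohomology it holds for semipositive symplectic manifolds [RT]. For all compact symplectic manifolds, Bai and Xu have constructed integer-valued curve counts [BX1] and an associative product on integral Floer homology [BX2], following Fukaya–Ono [FO] and Parker [Pa]. There are also quantum products in K-theory [Gi, Le] and in Morava K-theory [AMS].

The symplectic constructions use non-algebraic perturbations, so they give no operations on Chow groups. I know of no earlier construction of an integral quantum Chow ring for arbitrary Fano varieties, even without orbifold structure.

### New results

Assume that the coarse space $\overline X$ is quasi-projective. Let $\varphi:X\to B$ be a proper **representable** morphism to a separated DM stack with quasi-projective coarse space. The main examples are:

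* $\varphi=\mathrm{id}$, the degree zero situation of [AGV1];
* a smooth projective variety mapping to a point;
* $[Y/G]\to BG$, with $Y$ smooth projective and $G$ finite.

Let $\Gamma\subset H_2(\overline X,\mathbb Q)$ be the monoid generated by the classes of rational curves contracted by $\varphi$. In the last two examples these are all the rational curves. Let $\circ$ be the small quantum product of [AGV1] on $A^*(I)_{\mathbb Q}[[\Gamma]]$, formed with the stable maps contracted by $\varphi$. We grade by codimension plus age, and put $\deg q^\beta=c_1(T_X)\cdot\beta$.

Let $\mathfrak a$ be the closed ideal generated by the monomials $q^{2\beta_0}$, where $\beta_0$ is the class of a morphism $\mathbb P^1\to X$ contracted by $\varphi$ with $c_1(T_X)\cdot\beta_0<0$. Thus **$\mathfrak a=0$ if $-K_X$ is $\varphi$-nef.**

**Theorem.** *With no positivity assumption, $A^*(I)[[\Gamma]]$ carries a commutative, associative, graded, $\mathbb Z[[\Gamma]]$-bilinear product $\star$, given by formula (6.1). Its unit is the class $1$ of the untwisted sector. Moreover:*

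1. *At $q=0$, it is the integral stringy product of [AGV1].*
2. *With rational coefficients and modulo $\mathfrak a$, there is a graded algebra isomorphism $\Phi$ from $\circ$ to $\star$ which is the identity at $q=0$.*
3. *If $X$ is a variety, one can take $\Phi=\mathrm{id}$.*

**Corollary.** *Let $X$ be a smooth projective variety with $-K_X$ nef, for example a Fano or Calabi–Yau variety. Its small quantum product lifts to a commutative associative product on the integral Chow groups $A^*(X)[[\Gamma]]$, torsion included.*

Section 8 shows that representability cannot be dropped, and that $\mathfrak a$ cannot be dropped from (3). I do not identify $\star\otimes\mathbb Q$ with a Gromov–Witten product beyond $\mathfrak a$, and I do not compare $\star$ with the product of [BX2].

### Method and sources

We construct an integral virtual cycle on coarse spaces by a Nash blow-up, in the manner of MacPherson. It is motivated by the Fukaya–Ono idea of retaining only the automorphism-free part of a perturbed zero locus. Bai and Xu asked for an algebraic counterpart of that idea, and observed that a splitting formula would require a deformed pairing [BX1].

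Our cycle satisfies the double point relation of Levine–Pandharipande [LP]. From this we deduce a splitting formula with a correction operator. Formula (6.1) is modelled on quantum K-theory [Gi, Le]. Related corrections occur in [AMS].

### Conventions and standard facts

DM stacks are separated and of finite type over $\mathbb C$. Zero loci and fibre products are derived, and Chow groups are those of classical truncations. We write $\overline M$ for the coarse space of the truncation of $M$. Pushforward of quasi-coherent sheaves to a coarse space is exact, and formation of coarse spaces commutes with base change.

We say that $M$ is *of affine type* if $\overline M$ is affine. Quasi-coherent sheaves on such a stack have no higher cohomology.

Besides ordinary and virtual intersection theory [Fu, Kr1, Kh], we use the following.

* **(F1)** A smooth DM stack with quasi-projective coarse space is a quotient stack. It is locally closed in a smooth proper DM stack with projective coarse space [Kr2]. A DM stack is a quotient stack if it has a vector bundle on which all stabilizers act faithfully [EHKV]. For quotient stacks, Kresch's Chow groups agree with those of [EG].
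* **(F2)** (Luna's lemma.) Suppose an étale morphism of DM stacks is an isomorphism on the stabilizer at a point. Near that point, it is the base change of an étale morphism of coarse spaces.
* **(F3)** For a proper family of DM stacks with projective coarse space over the base, the stacks of twisted stable maps of bounded degree are proper over the base [AV]. For a proper quotient DM stack with projective coarse space, they are quotient stacks [AGOT].
* **(F4)** The stack of balanced twisted curves is smooth. Locally it is obtained from the stack of prestable curves by taking roots of the smoothing parameters [Ol]. A twisted curve with a chosen separating node is the same as two twisted curves with a band-inverting isomorphism between marking gerbes, and is their pushout [AGV2].

## 2. An integral Euler class

A *chart* $(Y,E,s)$ consists of a smooth DM stack $Y$ with quasi-projective coarse space $\pi:Y\to\overline Y$, a vector bundle $E$, and a section $s$. Let $Y^\circ$ be the open locus with trivial stabilizers. It may be empty.

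On $Y^\circ$, the coherent sheaf $\pi_*E$ equals $E$. Let $\nu:\widehat Y\to\overline Y$ be the closure of $Y^\circ$ in the Grassmannian of quotients of $\pi_*E$ of rank $\operatorname{rk}E$. Let $\widehat E$ be the universal quotient, and $\hat s$ the section induced by $s$.

The map $\nu$ sends $Z(\hat s)$ into $\overline{Z(s)}$. To see this, approach a point of $Z(\hat s)$ by the spectrum of a discrete valuation ring with generic point in $Y^\circ$. After a finite extension, this map lifts to $Y$. The pulled-back map $\pi^*\pi_*E\to E$ factors through the torsion-free quotient of its source, which is $\widehat E$. It takes $\hat s$ to $s$, so $s$ vanishes at the closed point.

Using the localized top Chern class, define
$$z(Y,E,s)=\nu_*\big(e(\widehat E,\hat s)\cap[\widehat Y]\big)\in A_*(\overline{Z(s)}).$$
This class has integer coefficients. It is the usual localized Euler class when $Y=Y^\circ$. It commutes with smooth base change on $\overline Y$. It is multiplicative in products of charts, because $\pi_*(E_1\boxplus E_2)=\pi_*E_1\boxplus\pi_*E_2$.

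If $Y'\subset Y$ is a smooth closed substack, then $\pi_*E\to\pi_*(E|_{Y'})$ is surjective, and gives a closed embedding of Grassmannians. Consequently:

$(*)$ The closure of $Y'^\circ$ in $\widehat Y$ is $\widehat{Y'}$, compatibly with $\widehat E$ and $\hat s$.

Below we omit $E$ and $s$ from the notation when they are pulled back from $Y$.

**Lemma 2.1.** *Let $Y\to S$ be smooth, and let $g:S'\to S$ be a morphism of smooth quasi-projective schemes. Then $g^!z(Y)=z(Y\times_SS')$.*

*Proof.* Choose equivariant relative coordinates at a point with stabilizer $G$. By (F2), étale locally on coarse spaces we have $Y=[V/G]\times S$, where $V$ is a representation and $E$ comes from a representation. Hence $\widehat Y$ is étale locally a product with $S$. It is therefore flat over $S$, and the formation of $(\widehat Y,\widehat E)$ commutes with $g$. ∎

Suppose now that $Y$ is of affine type, and let $\tau$ be a section of another bundle $E'$. Choose a finite-dimensional space $U\subset\Gamma(E')$ generating $\pi_*E'$, and put
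$$\mathcal Z=\{(y,u):\tau(y)+u(y)=0\}\subset Y\times U.$$
Let $0^!$ be the Gysin map for $0\in U$.

**Lemma 2.2.** *(a) The class $z(Y,E',\tau)$ is $0^!$ of the closure of $\mathcal Z^\circ$ in $\overline Y\times U$.*

*(b) If $\tau$ is transverse to the zero section, then $z(Y,E\oplus E',(s,\tau))=z(Z(\tau),E,s)$.*

*Proof.* The space $\widehat Y$ for $E\oplus E'$ is the closure of $Y^\circ$ in the product of the two Grassmannians. Since $U$ generates $\widehat{E'}$, the zero locus $\widetilde{\mathcal Z}\subset\widehat Y\times U$ of $\hat\tau+\hat u$ is an affine bundle over $\widehat Y$. Thus it is reduced, $\mathcal Z^\circ$ is dense in it, and
$$e(\widehat{E'},\hat\tau)\cap[\widehat Y]=0^![\widetilde{\mathcal Z}].$$
Taking $E=0$ and pushing forward proves (a).

In (b), some neighbourhood $\mathcal Z'$ of the fibre $u=0$ in $\mathcal Z$ is smooth over $U$. By $(*)$, the part of $\widetilde{\mathcal Z}$ over it maps properly and birationally to the space $\widehat{\mathcal Z'}$ for $E$. So the left side of (b) equals $0^!z(\mathcal Z',E,s)$. Apply Lemma 2.1. ∎

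**Lemma 2.3 (double point relation).** *Let $t_1\in\Gamma(L)$ and $t_2\in\Gamma(L^{-1})$ define a smooth morphism $Y\to[\mathbb A^2/\mathbb G_m]$. Put $t=t_1t_2$, $D_i=Z(t_i)$, $D=D_1\cap D_2$ and $P=\mathbb P_D(L\oplus\mathcal O)$. Then, after pushforward to $\overline{Z(s,t)}$,*
$$0_t^!z(Y)=z(D_1)+z(D_2)-z(P).$$

*Proof.* Away from $D$, the function $t$ is smooth. By $(*)$ and the proof of Lemma 2.1, we have on $\widehat Y$
$$\operatorname{div}(t)=[\widehat D_1]+[\widehat D_2]+\Xi,$$
where $\Xi$ is the part lying over $\overline D$. Hence
$$0_t^!z(Y)=z(D_1)+z(D_2)+\xi,\qquad \xi=\nu_*(e(\widehat E,\hat s)\cap\Xi)\in A_*(\overline{Z(s|_D)}).$$

We claim that $\xi$ depends only on $D$ and the restrictions of $L,E,s$ to it. Consider
$$\mathcal Y=\{t_1=\epsilon t_1',\ t_2=\epsilon t_2'\}\subset\operatorname{Tot}_Y(L\oplus L^{-1})\times\mathbb A^1_\epsilon.$$
The morphism $(t_1',t_2',\epsilon):\mathcal Y\to[\mathbb A^2/\mathbb G_m]\times\mathbb A^1$ is smooth, by base change. The locus $t_1'=t_2'=0$ is $D\times\mathbb A^1$.

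At a point of this locus, include $t_1',t_2',\epsilon$ among equivariant coordinates. This shows that $\widehat{\mathcal Y}$, together with the function $t_1't_2'$, is étale locally a product with $\mathbb A^1_\epsilon$. So its cycle $\Xi$ specializes to the cycle $\Xi$ of each fibre.

The class $\xi$ of $\mathcal Y$ lies in $A_*(\overline{Z(s|_D)}\times\mathbb A^1)$, and therefore has equal restrictions at $\epsilon=1$ and $\epsilon=0$. Those fibres are $Y$ and $\operatorname{Tot}_D(L\oplus L^{-1})$. This proves the claim.

To compute $\xi$, embed $D$ in $P$ as the section with normal bundle $L$. Take $\operatorname{Bl}_{D\times0}(P\times\mathbb A^1)$, with $E$ and $s$ pulled back from $D$. Its fibre over $1$ is $P$. Its fibre over $0$ consists of two copies of $P$, meeting along $D$ with normal bundles $L$ and $L^{-1}$. Pushing forward to $\overline{Z(s|_D)}\times\mathbb A^1$ and comparing fibres gives $z(P)=2z(P)+\xi$. ∎

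## 3. Integral virtual cycles

Call a quasi-smooth derived DM stack $M$ *good* if its truncation is a quotient stack and it has a line bundle whose truncation comes from an ample bundle on $\overline M$. Products of good stacks are good. So is a quasi-smooth stack that is representable and quasi-projective over a good stack.

**Proposition 3.1.** *There are classes $\langle M\rangle\in A_{\operatorname{vdim}M}(\overline M)$, for good $M$, with the following properties.*

1. *If $M=Z(s)$ for a chart $(Y,E,s)$, then $\langle M\rangle=z(Y,E,s)$.*
2. *For $M\to S$ and a morphism $g:S'\to S$ of smooth quasi-projective schemes, $g^!\langle M\rangle=\langle M\times_SS'\rangle$.*
3. *The classes are compatible with products, with open restriction, and with pullback to total spaces of vector bundles on which stabilizers act trivially.*
4. *For any $t_1\in\Gamma(M,L)$ and $t_2\in\Gamma(M,L^{-1})$, we have in $A_*(\overline{Z(t_1t_2)})$*
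$$\langle Z(t_1t_2)\rangle=\langle Z(t_1)\rangle+\langle Z(t_2)\rangle-\langle\mathbb P_{Z(t_1,t_2)}(L\oplus\mathcal O)\rangle.\tag{3.1}$$

*Proof.* In Steps 1 and 2, $M$ is of affine type. We freely shrink ambient stacks to neighbourhoods of $M$ of affine type.

*Step 1: charts exist.* A faithful vector bundle on the truncation extends to $M$, since the obstructions lie in higher cohomology. Its frame bundle gives $M=[\operatorname{Spec}A/G]$, with $G$ a general linear group.

Embed $\operatorname{Spec}A$ equivariantly in a representation. Remove the zero set of an invariant function so that $G$ acts with finite stabilizers, and hence properly. This embeds $M$ in a smooth DM stack $Y=[V/G]$ of affine type.

The normal bundle of $M$ is a direct summand of the bundle associated with some representation $W$. Replace $V$ by its product with the smooth affine variety of idempotents in $\operatorname{End}W$. The new normal bundle is the sum of the old one and the tangent bundle of this variety. It therefore extends to a bundle $E$ on $Y$.

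By vanishing of higher cohomology, the map from $E^\vee$ to the conormal bundle lifts to $E^\vee\to\operatorname{fib}(\mathcal O_Y\to\mathcal O_M)$. This gives a section $s$ and a closed immersion $M\to Z(s)$ with zero cotangent complex. After shrinking $Y$, it is an equivalence.

If a map from $M$ to a smooth affine scheme $S$ is given, include $S$ as a factor of $V$. The map then extends to a smooth map $Y\to S$. Similarly, given $(L,t_1,t_2)$, include $\mathbb G_m$ as a factor of $G$ and $\mathbb A^2$ as a factor of $V$. These data then extend to a smooth map $Y\to[\mathbb A^2/\mathbb G_m]$.

*Step 2: independence of the chart of affine type.* First let $(E,s)$ and $(E',s')$ present the same embedding $M\subset Y$, with classical ideal $\mathcal I$. Both bundles restrict to the normal bundle. Extend this identification to $E\cong E'$ near $M$. Then $s'-s\in\Gamma(\mathcal I^2E)$.

The map $\mathcal I\operatorname{End}E\to\mathcal I^2E$, $\alpha\mapsto\alpha s$, is surjective. So $s'=(1+\alpha)s$, with $\alpha$ vanishing on $M$. The two charts are thus isomorphic near $M$.

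Now let $(Y_i,E_i,s_i)$, $i=1,2$, be arbitrary. The map $M\to Y_1\times Y_2$ is finite and representable. It factors through a closed embedding into the total space $Y_3$ of a vector bundle.

Let $T_i$ be the relative tangent bundle of $Y_3\to Y_i$. The conormal bundle of $M$ in $Y_3$ splits as $E_i^\vee\oplus T_i^\vee$. As in Step 1, we obtain a chart $(Y_3,E_i\oplus T_i,(s_i,\tau_i))$, where the vertical derivative of $\tau_i$ along $M$ is the identity.

Thus $Z(\tau_i)\to Y_i$ is étale near $M$, and preserves stabilizers along $M$. By Lemma 2.2(b) and (F2), this chart gives the class $z(Y_i,E_i,s_i)$. The two charts on $Y_3$ give the same class, by the first case.

This defines $\langle M\rangle$ for $M$ of affine type. Step 1 and Lemma 2.1 give (2) when $S$ and $S'$ are affine.

Property (2) follows whenever $M$ is of affine type and $g$ is an affine morphism. Indeed, choose a Jouanolou torsor $\widetilde S\to S$, that is, an affine scheme which is a torsor under a vector bundle on $S$. The map $M\to S$ lifts to $\widetilde S$, and we may replace $g$ by its base change to $\widetilde S$.

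*Step 3: general $M$.* Choose sections $x_i$ of an ample bundle on $\overline M$ whose nonvanishing loci are affine and cover $\overline M$. We may take this bundle to extend to $M$.

Suitable powers of the $x_i$ lift to $M$ (compare [An]). Indeed, $M$ is obtained from its truncation by finitely many square-zero extensions. At each stage, the obstruction $\partial x_i$ lies in higher cohomology, so it is killed by a power of $x_i$. Since $\partial$ is a derivation, $\partial(x_i^m)=0$ for large $m$.

We obtain $M\to\mathbb P^k$ with $\overline M\to\mathbb P^k$ affine. Pull back a Jouanolou torsor to get $J\to M$, with $J$ of affine type. Pullback from $A_*(\overline M)$ to $A_*(\overline J)$ is an isomorphism. Define $\langle M\rangle$ to correspond to $\langle J\rangle$. Two choices are compared on $J\times_MJ'$, by the case of (2) just proved.

That case also gives (2) for arbitrary $M$ and affine $g$. For general $g$, take a Jouanolou torsor $\widetilde{S'}\to S'$. Both $\widetilde{S'}\to S'$ and $\widetilde{S'}\to S$ are affine, and pullback along the first is injective. This proves (2).

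For (1), pull the chart back to a Jouanolou torsor of $\overline Y$. Properties (3) and (4) can be checked after pullback to $J$. There, products and open restrictions follow from (1), and (3.1) follows from Step 1 and Lemma 2.3. Finally, a vector bundle on $J$ with trivial stabilizer actions is globally generated. It is pulled back from a Grassmannian, so the remaining assertion follows from (2). ∎

### The relative version

Let $\rho:M\to S$ be a morphism, where $M$ is good and $S$ is a smooth DM stack with quasi-projective coarse space. Let $M_\rho$ be the relative coarse space of the truncation of $M$. It is representable over $S$. Call the groups $\ker(\operatorname{Aut}x\to\operatorname{Aut}\rho(x))$ the *relative stabilizers*.

By (F1), there are vector bundles on $S$ with open subsets $U$ that are quasi-projective schemes and whose complements have arbitrarily large fibrewise codimension. The coarse space of $M\times_SU$ is $M_\rho\times_SU$. As in [EG], define
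$$\langle M\rangle_\rho\in A_*(M_\rho)$$
to be the class whose pullback is $\langle M\times_SU\rangle$.

This is independent of $U$. More generally, suppose that $\rho$ and $\rho':M\to S'$ have the same relative stabilizers. Then $M_\rho=M_{(\rho,\rho')}=M_{\rho'}$. The stack $M\times_SU\times_{S'}U'$ is open in a vector bundle over each of $M\times_SU$ and $M\times_{S'}U'$, and stabilizers act trivially on these bundles. Proposition 3.1(3) gives
$$\langle M\rangle_\rho=\langle M\rangle_{\rho'}.\tag{3.2}$$

Applying Proposition 3.1 over $U$ shows that the relative classes are multiplicative and satisfy (3.1). They also commute with Gysin maps for representable quasi-projective morphisms $S'\to S$ of smooth stacks. If $\rho$ is representable, then $\langle M\rangle_\rho$ is the usual virtual class.

In particular, we have *homotopy invariance*. If a good stack is proper and representable over $M\times\mathbb A^1$, the classes of all its fibres have the same image in $A_*(M_\rho)$.

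## 4. Correspondences and two identities

Let $S_1,S_2$ be smooth DM stacks with quasi-projective coarse spaces. A *correspondence* is a good stack $M$ with maps $\rho_i:M\to S_i$, such that $\rho_2$ is proper and $\rho_1$ kills the relative stabilizers of $\rho_2$. Then $\rho_1$ descends to $M_{\rho_2}$. Define
$$Z[M]:A^*(S_1)\to A^*(S_2),\qquad a\mapsto\rho_{2*}\big(\rho_1^*a\cap\langle M\rangle_{\rho_2}\big).$$
The pushforward is representable and proper, so it is defined over $\mathbb Z$.

This construction respects products of correspondences. If $M'$ is a correspondence from $S_2$ to $S_3$, then
$$Z[M\times_{S_2}M']=Z[M']\,Z[M].\tag{4.1}$$
Indeed, the fibre product has the same relative stabilizers over $S_3$ as over $S_1\times S_2\times S_3$. By (3.2) and base change, its class is $\Delta_{S_2}^!$ of the product of the two classes. The usual push-pull formula gives (4.1).

For a torus $\mathbb T$, a *$\mathbb T$-fibre* will mean a projective quasi-smooth derived $\mathbb T$-scheme $F$ with a linearized ample bundle. Write $F(\mathcal P)$ for the bundle associated with a $\mathbb T$-torsor $\mathcal P$. A line bundle $L$ and a cocharacter $\lambda$ give a torsor $L^\lambda$.

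**Lemma 4.1.** *Let $M$ be good, with $\rho:M\to S$ as above. Let $\sigma\in\Gamma(L)$ and $D=Z(\sigma)$. All classes below are relative to $\rho$.*

*(a) For a $\mathbb T$-fibre $F$ and a cocharacter $\lambda$, there are $(\mathbb T\times\mathbb G_m)$-fibres $F^\pm$, depending only on $(F,\lambda)$, such that in $A_*(M_\rho)$*
$$\langle F(\mathcal PL^\lambda)\rangle-\langle F(\mathcal P)\rangle
=\langle F^+(\mathcal P,L)|_D\rangle-\langle F^-(\mathcal P,L)|_D\rangle.$$

*(b) There are universal $\mathbb G_m^2$-fibres $E^\pm$ such that, for $\sigma'\in\Gamma(L')$, we have in $A_*(Z(\sigma'\sigma)_\rho)$*
$$\langle Z(\sigma'\sigma)\rangle-\langle Z(\sigma')\rangle
=\langle E^+(L',L)|_D\rangle-\langle E^-(L',L)|_D\rangle.$$
*The schemes $E^+$ and $E^-$ have virtual dimension zero, and virtual degrees $1$ and $0$ respectively.*

*Proof.* We use deformation to the normal cone, as in [LP]. On the bundle of lines $\mathbb P_M(L\oplus\mathcal O)$, let $x\in\Gamma(L(1))$ and $y\in\Gamma(\mathcal O(1))$ be the coordinates. Let $e$ be the tautological section on the total space of $\mathcal O(-1)$. In this total space, put
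$$W=\{ex=\sigma\},\qquad t=ey.$$
Then $W$ is projective over $M\times\mathbb A^1_t$, and:

* $\{t=1\}=M$, and $L(1)$ restricts to $L$ there;
* $\{y=0\}=M$, and $x$ trivializes $L(1)$ there;
* $\{e=0\}=P:=\mathbb P_D(L\oplus\mathcal O)$;
* $\{e=y=0\}=D$, and the projective bundle in (3.1) is again $P$.

Apply homotopy invariance and (3.1) to $F(\mathcal P\,L(1)^\lambda)$ over $W$. We get
$$\langle F(\mathcal PL^\lambda)\rangle
=\langle F(\mathcal P)\rangle+\langle F(\mathcal P\,L(1)^\lambda)|_P\rangle-\langle F(\mathcal P)|_P\rangle.$$
The last two stacks are bundles over $D$ associated with $(\mathcal P,L)$. Their fibres are fixed $F$-bundles over $\mathbb P^1$. This proves (a).

For (b), apply the same argument to $Z(\sigma'x)\subset W$, which lies over $Z(\sigma'\sigma)$. The two correction terms are $Z(\sigma'x)\subset P$ and $Z(\sigma')\subset P$. By homotopy invariance over $D$, we may scale both sections to zero. The resulting fibres $E^+$ and $E^-$ are the derived zero loci of the zero sections of $\mathcal O(1)$ and $\mathcal O$ on $\mathbb P^1$. ∎

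## 5. The moduli spaces

Let $N$ be the least common multiple of the orders of the stabilizers of $X$. Then $I=\operatorname{Hom}(B\mu_N,X)$. Fix a locally closed embedding $\overline X\subset\mathbb P^k$, and let $|\beta|$ be the resulting degree. There are finitely many elements of $\Gamma$ of each degree.

### Domain curves

In a pointed genus zero curve, the *spine* is the smallest connected subcurve containing the markings. The remaining connected subcurves are *tails*.

For $n=2,3,4$, let $\mathfrak T_n$ be the stack of $n$-pointed genus zero twisted curves with index $N$ at the markings and at the nodes of the spine, and with no other twisting. It is open in the stack of twisted curves, hence smooth.

For $n=3$, its stable locus is a point, corresponding to a curve $\mathcal C$. For $n=4$, its stable locus is the $N$-th root stack of $\overline M_{0,4}$ along the boundary. Use the étale chart
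$$T=\operatorname{Spec}\mathbb C[t,(t^N-1)^{-1}],$$
where the cross-ratio is $t^N$ and $t=0$ is the degeneration $(12|34)$. Denote the curves of this family by $\mathcal C_t$.

For $n=3,4$, stabilization lifts to these twisted stable loci, with a representable contraction $c$ of universal curves. This is a local calculation using (F4). Near a boundary point, the cross-ratio pulls back to a unit times the $N$-th power of a product of twisted smoothing parameters. The coarse coordinate at a marking, and the coarse coordinates at a stable node, pull back to functions whose divisors are $N$ times Cartier divisors. Their $N$-th roots define $c$. At a node, the roots are chosen to have product $t$, and such choices differ by the balanced action of $\mu_N$. The contraction is an isomorphism on marking gerbes.

Call the last marking the *output* and the others *inputs*. Identify the marking gerbes of $\mathcal C$ and $\mathcal C_t$ with $B\mu_N$, so that the tangent character is standard at inputs and inverse at the output. This is possible over $T$, since $\operatorname{Pic}T=0$. The curve $\mathcal C_0$ is then two copies of $\mathcal C$, glued output to input.

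Put $\mathfrak S_3=\mathfrak T_3$, and let $\mathfrak S_4$ be the base change of $\mathfrak T_4$ to $T$.

Let $\mathfrak S_2$ parametrize $\Sigma\in\mathfrak T_2$ together with a map $c:\Sigma\to B\mu_N$ that is an isomorphism on both marking gerbes, with the same character conventions. Such maps exist locally on the base. Any two differ by a torsor with trivial monodromy, which comes from the base. Thus giving $c$ is equivalent to giving its restriction to either marking.

In each $\mathfrak S_n$, we also label components by nonnegative integer weights, which add under smoothing. We require components of weight zero to have at least three special points. Adding weights is étale, and we keep the same notation.

### Maps

Let $M_n(\beta)$ be the derived stack of pairs $(\Sigma\in\mathfrak S_n,\ f:\Sigma\to X)$ whose coarse map is stable, has class $\beta$, and is contracted by $\varphi$. The weights are the degrees of the components. We do not require $f$ to be representable.

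This is open in a derived mapping stack [HLP]. Its tangent complex relative to $\mathfrak S_n$ is $R\Gamma(\Sigma,f^*T_X)$, so it is quasi-smooth. The map $c$ trivializes the marking gerbes, and so gives evaluation maps to $I$.

**Lemma 5.1.** *The stack $M_n(\beta)$ is a correspondence from $I^{n-1}$ to $I$ for $n=2,3$, and to $I\times T$ for $n=4$. The ordinary virtual classes of the $M_3(\beta)$ define the product $\circ$. The operator $Z[M_3(0)]$ is the integral product of [AGV1].*

*Proof.* Consider an ordinary twisted stable map contracted by $\varphi$. Since $\varphi$ is representable, its domain maps representably to a residual gerbe $BG\subset B$. By induction from the leaves, the corresponding $G$-torsor has trivial monodromy at all nodes of tails, including the attaching nodes. These nodes are therefore untwisted. All other indices divide $N$.

Conversely, each $f$ as above factors through a unique representable twisted stable map [AV]. By (F4), $M_n(\beta)$ is therefore obtained from the usual moduli stack by taking further roots of the smoothing parameters of spine nodes. For $n=2$ one also takes a $\mu_N$-gerbe, and for $n=4$ one base changes to $T$. The relative obstruction theory is pulled back.

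Properness follows from (F3), applied over $\overline B$. By (F1) and (F3), the usual moduli stack is a quotient stack. The additional stabilizers act faithfully on the line bundles of the spine divisors and the tangent lines at the markings. So the truncation of $M_n(\beta)$ is a quotient stack. An ample bundle comes from the quasi-finite map to $\overline M_{0,n}(\mathbb P^k,|\beta|)$. Hence $M_n(\beta)$ is good.

Next we check the condition on stabilizers. The geometric fibres of $c$ are points or trees of projective lines, so they are simply connected. The $G$-torsor $\varphi f$, and its isomorphisms, therefore descend to the connected target of $c$. An automorphism of $(\Sigma,c,f)$ induces an automorphism of the descended torsor. If this is trivial at one marking, it is trivial everywhere. Since $\varphi$ is injective on stabilizers, an automorphism killed by one evaluation map is killed by all of them.

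For $n=3$, the root construction is flat of degree one. It therefore preserves the rational virtual class on the coarse space, which defines $\circ$.

For $\beta=0$ there are no nodes, and the truncation of $M_3(0)$ is $\mathcal K_{0,3}(X,0)$. Our evaluation maps are the lifts of [AGV1, §6.2]. They are representable, so our class is the usual virtual class. This is the definition of the integral product in [AGV1]. ∎

### Boundary divisors

Let $\mathsf M$ denote $M_3$, or the fibre $M_{4,t}$ with $t\ne0$. Its curves have one *main* component, which survives stabilization. The chain from this component to a marking is the *leg* of that marking.

Fix a marking. In the stack of weighted domain curves, let $\Delta_j$ be the divisor where its leg has a node with total weight $j\ge1$ on the side of the marking. By stability, different nodes of a leg give different $j$. Put $L_j=\mathcal O(\Delta_j)$.

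By (F4), $\Delta_j$ is the product of the domain stack for the inner curve with the weight $j$ part of $\mathfrak S_2$. Indeed, the inner marking gerbe is trivialized, so a gluing isomorphism is precisely a trivialization of the outer one. Mapping stacks turn pushouts into fibre products, so
$$\mathsf M(\beta)|_{\Delta_j}=\coprod_{\beta'+\beta''=\beta,\ |\beta''|=j}\mathsf M(\beta')\times_I M_2(\beta'').\tag{5.1}$$
At an input, the order of the factors is reversed.

Let $\Theta$ be the tangent line at the marking. The derivative of $c$ there is a section of $\Theta^{-1}$ vanishing simply along each $\Delta_j$. Thus $\Theta^{-1}=\bigotimes_iL_i$. On (5.1) we therefore have
$$L_{i+j}|_{\Delta_j}=L_i\quad(i\ge1),\qquad L_j|_{\Delta_j}=\Theta'\otimes\bigotimes_iL_i^{-1}.\tag{5.2}$$
On the right sides, the $L_i$ belong to $\mathsf M(\beta')$, and $\Theta'$ is the tangent line at the glued marking of $M_2(\beta'')$. The line bundles of the other legs restrict to the corresponding bundles of $\mathsf M(\beta')$.

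Similarly, on $M_4(\beta)$ we have $t=\sigma_0\cdots\sigma_{|\beta|}$. Here $\sigma_j$ cuts out the divisor $D_j$ of nodes separating $12$ from $34$, with weight $j$ on the side of $12$. Moreover,
$$D_j=\coprod_{\beta'+\beta''=\beta,\ |\beta'|=j}M_3(\beta')\times_I M_3(\beta'').\tag{5.3}$$
In this case both glued gerbes are trivialized. The remaining $B\mu_N$ of gluing choices maps isomorphically to the residual gerbe of the stable locus at $(12|34)$, so base change to $T$ removes it.

Write $L_i$ and $K_i$ for the line bundles of the two glued legs in (5.3). Then
$$\mathcal O(D_0+\dots+D_{j-1})|_{D_j}=\bigotimes_iL_i,\qquad
\mathcal O(D_j)|_{D_j}=\bigotimes_i(L_i\otimes K_i)^{-1}.\tag{5.4}$$

## 6. The product and its associativity

Put
$$Z_3=\sum_\beta q^\beta Z[M_3(\beta)],\qquad Z_4=\sum_\beta q^\beta Z[M_{4,t}(\beta)].$$
We view these as bilinear and trilinear operations, extended coefficientwise to power series. Since $T$ is open in $\mathbb A^1$, every class on $I\times T$ is pulled back from $I$. By base change, $Z_4$ is therefore independent of $t\in T$.

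The curve $\mathcal C$ has an automorphism exchanging its inputs, so $Z_3$ is symmetric. The pointed curve $(\mathbb P^1;0,1,-1,\infty)$ has an automorphism exchanging only its second and third markings. Hence $Z_4(a,b,c)=Z_4(a,c,b)$.

Let $G(a)=Z_3(a,1)$. The part of $M_3(0)$ with untwisted second input is $I$, with no obstruction. So $G$ is the identity at $q=0$, and is invertible over $\mathbb Z[[\Gamma]]$. Define
$$\boxed{\,a\star b=G^{-1}Z_3(a,b).\,}\tag{6.1}$$

To prove associativity, we show that any bundle built from the line bundles of adjacent legs can be replaced by a linear operator.

A *neck* $\eta$ consists of:

* a correspondence $C$ from $I$ to $I$;
* a torus $\mathbb T$, a $\mathbb T$-torsor $\mathcal P$ on $C$, and a $\mathbb T$-fibre $F$;
* two sequences $(\lambda_i)_{i\ge1}$ and $(\mu_i)_{i\ge1}$ of cocharacters of $\mathbb T$.

We may *insert* $\eta$ between the output of one copy of $\mathsf M$ and an input of another. This means forming the fibre product with $C$ in between, and then taking the bundle
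$$F\Big(\mathcal P\prod_iL_i^{\lambda_i}\prod_iK_i^{\mu_i}\Big),$$
where $L_i$ and $K_i$ belong to the output and input legs respectively. In each curve class, almost all these line bundles are trivial.

We also allow insertion at a free input or output. The sequence on the missing side is then zero. We always sum over the classes of all copies of $\mathsf M$, with the factors $q^\beta$.

**Proposition 6.1.** *For each neck $\eta$ there is an operator $R_\eta$ on $A^*(I)[[\Gamma]]$ such that inserting $\eta$ has the same effect on the resulting operation as inserting $R_\eta$. The operator is independent of the adjacent spaces $\mathsf M$ and of insertions at their other markings. Its constant term is $Z[F(\mathcal P)]$.*

*Proof.* If both sequences vanish, this is (4.1).

Otherwise, remove the factors $L_1^{\lambda_1},L_2^{\lambda_2},\dots$ from the torsor, in that order. By Lemma 4.1(a), removing $L_j^{\lambda_j}$ produces the difference of two bundles over $\Delta_j$, with fibres $F^\pm$ determined by $(F,\lambda_j)$.

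By (5.1) and (5.2), these correction terms are again insertions of necks. For each $\beta$ with $|\beta|=j$, the two necks are
$$\eta_\beta^\pm=\Big(M_2(\beta)\times_IC,\ \ \mathbb T\times\mathbb G_m,\ \ (\mathcal P,\Theta'),\ \ F^\pm,\ \ (\lambda_{i+j},-1)_i,\ \ (\mu_i,0)_i\Big).$$
They depend only on $\eta$ and $\beta$. Insertions at the other markings are unchanged. So in every such operation we may make the replacement
$$\eta\ \longmapsto\ \eta|_{\lambda=0}+\sum_{\beta\ne0}q^\beta(\eta_\beta^+-\eta_\beta^-).$$

Apply the same argument to the $K_i$ in $\eta|_{\lambda=0}$. We have then replaced $\eta$ by $\eta|_{\lambda=\mu=0}$, plus a sum of necks with coefficients of positive degree in $q$. The replacement depends only on $\eta$.

Repeat the procedure on the new necks. Up to any fixed degree, it ends after finitely many steps with a finite sum of necks whose two sequences vanish. The sum of their operators is $R_\eta$. ∎

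**Proposition 6.2.** *There is an operator $R$ on $A^*(I)[[\Gamma]]$, equal to the identity at $q=0$, such that*
$$Z_4(a,b,c)=Z_3\big(RZ_3(a,b),c\big).\tag{6.2}$$

*Proof.* Compute $Z_4$ on $M_{4,0}(\beta)=Z(\sigma_0\cdots\sigma_{|\beta|})$. Apply Lemma 4.1(b) successively, with $\sigma=\sigma_j$ and $\sigma'=\sigma_0\cdots\sigma_{j-1}$. This expresses the class as a sum, over $j$, of differences of $E^\pm$-bundles on $D_j$.

By (5.3) and (5.4), these bundles are insertions of two fixed necks $\eta^\pm$ between two copies of $M_3$. The necks have $C=I$, $\mathbb T=\mathbb G_m^2$, trivial torsor, fibres $E^\pm$, and
$$\lambda_i=(1,-1),\qquad\mu_i=(0,-1).$$
Take $R=R_{\eta^+}-R_{\eta^-}$. Its constant term is multiplication by $\deg E^+-\deg E^-=1$. ∎

*Proof of the Theorem, apart from (2) and (3).* Put $a*b=RZ_3(a,b)$. This product is commutative. By (6.2),
$$(a*b)*c=RZ_4(a,b,c)=(a*c)*b,$$
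so it is associative.

The operator $m=RG$ is $*$-multiplication by $1$, and it is invertible. Since $a\star b=m^{-1}(a*b)$, we have
$$(a\star b)\star c=m^{-2}(a*b*c)=a\star(b\star c).$$
Also $a\star1=a$, and $m$ is an isomorphism from $*$ to $\star$.

All our cycles have the virtual dimension. By orbifold Riemann–Roch [AGV2], $Z_3$ and $Z_4$ are therefore graded. So are $G$ and $\star$, and so is $R$, because $Z_4(a,1,1)=GRG(a)$. Assertion (1) follows from Lemma 5.1. ∎

## 7. Comparison with Gromov–Witten theory

In this section coefficients are rational.

Let $M$ be good, with $\rho:M\to S$. For a finite group $H$, let $M^H$ be the derived stack of representable maps $BH\to M$ that send $H$ into the relative stabilizer. It is finite over $M$, and its tangent complex is the $H$-invariant part of that of $M$. Put
$$\delta=\operatorname{vdim}M-\operatorname{vdim}M^H,$$
a locally constant function on $M^H$.

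**Lemma 7.1.** *Suppose that $\delta\ge0$ on every $M^H$. Then, in $A_*(M_\rho)_{\mathbb Q}$, the difference $[M]^{\rm vir}-\langle M\rangle_\rho$ is a linear combination of virtual classes of connected components of the $M^H$ with $H\ne1$ and $\delta=0$.*

*Proof.* Pull back to an approximation of $S$, and then to a Jouanolou torsor, as in §3. These maps have irreducible fibres on which the relative stabilizers act trivially. They preserve $\delta$ and the sets of connected components of the fixed stacks.

We may thus assume that $S$ is a point and that $M=Z(s)$ for a chart $(Y,E,s)$ of affine type, of virtual dimension $v$. Shrink $Y$ so that every component of every $Y^H$ meets $M^H$. Form $\mathcal Z=\{s+u=0\}\subset Y\times U$ as in Lemma 2.2.

At a point $y$ with stabilizer $H$, the map $U\to E_y^H$ is surjective. Over the locus in a component of $Y^H$ where the stabilizer is exactly $H$, the stack $\mathcal Z$ is therefore an affine bundle, of total dimension $v+\dim U-\delta$. It follows that $\mathcal Z$ has pure dimension $v+\dim U$, so $[M]^{\rm vir}=0^![\mathcal Z]$. By Lemma 2.2(a), the components with trivial generic stabilizer contribute $\langle M\rangle$.

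Any other component has generic stabilizer $H\ne1$, and comes from a component $Y_\alpha\subset Y^H$ with $\delta=0$. Let $\mathcal Z_\alpha\subset Y_\alpha\times U$ be the zero locus of $s+u$, regarded as a section of $E^H$. It is finite over $\mathcal Z$, so it has its expected dimension $v+\dim U$.

The image of $[\mathcal Z_\alpha]$ is a positive multiple of the given component, plus components with larger generic stabilizers. By descending induction on $|H|$, each component with nontrivial generic stabilizer is a rational combination of such images. Finally, $0^![\mathcal Z_\alpha]$ is the virtual class of $M^H\cap Y_\alpha$. ∎

Now take $M=\mathsf M(\beta)$ with $q^\beta\notin\mathfrak a$, and let $\rho$ be the output evaluation. Let $H\ne1$ be a subgroup of the relative stabilizer of $(\Sigma,f)$. It acts faithfully on $\Sigma$, because an automorphism of $f$ that is trivial at a marking is trivial.

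Say that $H$ is *of tail type* if it acts trivially on the line bundles $L_j$ of all legs. This is a locally constant condition on $M^H$.

A group of tail type acts trivially on the twisted spine. Indeed, it fixes the main component. Triviality on the successive smoothing parameters then forces it to fix each component of each leg. The remaining automorphisms of twisted nodes act faithfully on the $L_j$.

**Lemma 7.2.** *If $H$ is of tail type, then $\delta\ge0$. If $X$ is a variety and $H$ is not of tail type, then $\delta>0$.*

*Proof.* Write $\delta=\delta_1+\delta_2$, for the contributions of the domain stack and of $R\Gamma(f^*T_X)$.

The virtual tangent representation of the domain stack is a sum of terms of rank zero, one for each component other than the main one. A leg component contributes $L_j-1$. This accounts for smoothing its inner node and for its scaling automorphism.

For a tail component, let $T_1$ be its tangent line at its inner node, and $T_0$ the tangent line of the other branch. Its contribution is
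$$T_0\otimes T_1+T_0-1-T_1^\vee.$$
The first two terms smooth the node and move its position. The last two are the vector fields on the component that vanish at the node.

Under the stabilizer of the component, each such term has invariant part of rank at most zero. For the tail term, note that if $T_0\otimes T_1$ and $T_0$ are trivial, then so is $T_1$. Summing over orbits of components gives $\delta_1\ge0$. The inequality is strict if $H$ is not of tail type.

In both cases of the lemma, $f$ descends to a map $f':\Sigma/H\to X$, where the quotient introduces no new twisting. This is immediate if $X$ is a variety. For tail type, write $\mathcal C'$ for the target of $c$. As in Lemma 5.1, $\varphi f$ descends to $\mathcal C'$, and $H$ acts trivially on the descended map. Thus $f$ is an $H$-invariant $\mathcal C'$-morphism to $X\times_B\mathcal C'$. This stack is representable over $\mathcal C'$, so $f$ descends.

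Let $\beta'$ be the class of $f'$. We have $R\Gamma(f^*T_X)^H=R\Gamma(f'^*T_X)$, and the ages at the markings are unchanged. Riemann–Roch gives
$$\delta_2=c_1(T_X)\cdot(\beta-\beta')=\sum_\alpha(k_\alpha-1)\,c_1(T_X)\cdot\beta_\alpha.$$
Here $\alpha$ runs over the components of $\Sigma/H$, $\beta_\alpha$ is the class of the component, and $k_\alpha$ is the degree of $\Sigma$ over it.

If $k_\alpha\ge2$, the component is an untwisted $\mathbb P^1$ and $\beta\in2\beta_\alpha+\Gamma$. Since $q^\beta\notin\mathfrak a$, we get $c_1(T_X)\cdot\beta_\alpha\ge0$. Hence $\delta_2\ge0$. ∎

**Lemma 7.3.** *Let $V\subset M^H$ be a connected component of tail type, with $H\ne1$ and $\delta=0$. Then the operation defined by $[V]^{\rm vir}$ and the evaluation maps is zero.*

*Proof.* Let $P(d)$ be the analogue of $\mathsf M$ with target $\mathbb P^k$, degree $d$, and the same domain curves. It is a proper DM stack, smooth over the domain stack. The component $V$ maps to a component $P'$ of $P(|\beta|)^H$, which is smooth and proper.

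Take the quotient of the curve by $H$, and contract the unstable components in its tails. This defines $g:P'\to P(|\beta'|)$.

Over $P'$, the stack $M^H$ parametrizes lifts of $[\Sigma/H]\to\mathbb P^k$ to $X$. On $V$ these lifts descend to $\Sigma/H$, by the proof of Lemma 7.2. This is an open and closed condition. The lifts also factor through the stabilization, which contracts only untwisted rational trees of degree zero. The derived pushforward of $\mathcal O$ along each of these two maps is $\mathcal O$, so the tangent complexes of the spaces of lifts agree. Therefore $V$ is a connected component of the derived fibre product
$$\mathsf M(\beta')\times_{P(|\beta'|)}P'.$$

Since $\delta=0$, we have $\delta_2=0$. Thus $V$ and the corresponding part of $\mathsf M(\beta')$ have the same virtual dimension. It follows that $\dim P'=\dim P(|\beta'|)$.

As $H\ne1$, every curve in the image of $g$ has a tail of positive degree. So this image is nowhere dense. In the Stein factorization $P'\to P''\to P(|\beta'|)$, we therefore have $\dim P''<\dim P'$, and $[P']$ pushes forward to zero on $P''$.

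The fibres of $P'\to P''$ are connected. Hence $V$ is the inverse image of a connected component of $\mathsf M(\beta')\times_{P(|\beta'|)}P''$. Virtual pullback along $\mathsf M(\beta')\to P(|\beta'|)$ commutes with proper pushforward, so $[V]^{\rm vir}$ pushes forward to zero there. The evaluation maps factor through $\mathsf M(\beta')$, which proves the lemma. ∎

*Proof of (3).* For a variety, Lemmas 7.1–7.3 give $Z_3(a,b)\equiv a\circ b$ modulo $\mathfrak a$. Since $1$ is the unit for $\circ$, we get $G\equiv\mathrm{id}$. Hence $a\star b\equiv a\circ b$. ∎

*Proof of (2).* For a stack, groups not of tail type may have $\delta<0$. We correct this by inserting necks.

Fix $d$. Choose $r$ divisible by the orders of all stabilizers of the spaces $\mathsf M(\beta)$ with $|\beta|\le d$, and choose a large integer $\kappa$. Let
$$F=\big(\operatorname{Spec}\mathbb C[w]/(w^r)\big)^{\kappa d},\qquad \ell=r^{\kappa d}.$$
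Let the $j$-th factor of $\mathbb G_m^d$ scale the $j$-th group of $\kappa$ coordinates. At every marking, insert the neck with $C=I$ that forms the bundle $F(L_1,\dots,L_d)$.

Each insertion is finite and flat of degree $\ell$, and does not change the stabilizers. It multiplies the pushforward of the ordinary virtual class by $\ell$. It adds $\kappa\sum_j(L_j-L_j^r)$ to the virtual tangent bundle.

For groups not of tail type, the insertions therefore increase $\delta$ by at least $\kappa$. There are finitely many fixed components, so for large $\kappa$ all of these have $\delta>0$.

For tail type, $\delta$ is unchanged. The new fixed components are finite and flat of constant degree over the old ones, so Lemma 7.3 still applies.

By Lemmas 7.1–7.3, our operations and the ordinary virtual operations agree on these modified spaces, modulo $\mathfrak a$ and terms with $|\beta|>d$.

Let $S_d$ and $S_d'$ be the operators of Proposition 6.1 for the input and output necks, divided by $\ell$. Both are the identity at $q=0$. They are graded, because $F$ has dimension zero and $G$ is graded and invertible.

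The ordinary virtual class of $M_{4,0}$ is $\sum_j[D_j]^{\rm vir}$. So by (5.3), the ordinary four-point operation is $(a\circ b)\circ c$. With the same congruences as above, we obtain
$$a\circ b\equiv S_d'Z_3(S_da,S_db),\tag{7.1}$$
$$(a\circ b)\circ c\equiv S_d'Z_4(S_da,S_db,S_dc).$$
Together with (6.2), these give
$$S_d'Z_3\big(S_d(a\circ b),S_dc\big)\equiv S_d'Z_3\big(S_da*S_db,S_dc\big).$$
Set $c=1$. The operator $x\mapsto S_d'Z_3(x,S_d1)$ is invertible, so
$$S_d(a\circ b)\equiv S_da*S_db.$$

It remains to let $d$ grow. Choose the integers $\kappa$ increasing with $d$. The proof of (7.1) works equally well if, at the first input only, we use the neck chosen for some $d'>d$. Comparing the two formulas at $b=1$ gives $S_{d'}\equiv S_d$, modulo $\mathfrak a$ and terms with $|\beta|>d$.

Thus the $S_d$ converge modulo $\mathfrak a$ to a graded isomorphism $S$ from $\circ$ to $*$. Take $\Phi=mS$, with $m=RG$ as in §6. ∎

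## 8. The restrictions are necessary

These examples are standard computations. They are included to delimit the Theorem.

**Representability.** Let $X=\mathbb P(1,2)$, mapping to a point. Then $-K_X$ is ample. The group $A^*(I)_{\mathbb Q}$ has a basis consisting of $1$, the class $x$ of the twisted sector, and $h=c_1(\mathcal O(1))$. Their degrees are $0,\frac12,1$, while $\deg q=\frac32$. So a graded $\Phi$ as in (2) must be the identity.

The space of three-pointed maps of coarse degree one, with only the second marking twisted, has the expected dimension and is birational to $X\times X$. Since $\int_Xh=\frac12$, we get
$$h\circ x=\tfrac12\,q\cdot1.$$
The classes $h$ and $x$ are integral, but this product is not. No integral product satisfies (2) for this $X$.

**The ideal $\mathfrak a$.** Let $W$ be a bundle of rank two and degree one on $\mathbb P^1$. Let $Y=\mathbb P(W)$ be its bundle of lines, and put
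$$X=\mathbb P_Y\big(\mathcal O_Y(-1)^{\oplus3}\oplus\mathcal O\big).$$
The fivefold $X$ contains $Y$ with normal bundle $\mathcal O_Y(-1)^{\oplus3}$. Let $\beta_0$ be the class of a fibre of $Y\to\mathbb P^1$, so that $c_1(T_X)\cdot\beta_0=-1$.

Stable maps of class $2\beta_0$ are double covers of these fibres. Their moduli stack is the gerbe of square roots $\Lambda$ of $\mathcal O(-1)$ on $\mathbb P(\operatorname{Sym}^2W^\vee)$. The obstruction bundle is $(\Lambda\otimes\det W)^{\oplus3}$.

On this projective bundle, put $w=c_1(W)$ and $\zeta=c_1(\mathcal O(1))$. Then $w^2=0$, $w\zeta^2=1$ and $\zeta^3=3$. The unpointed invariant is
$$\tfrac12\int\big(w-\tfrac\zeta2\big)^3=\tfrac12\big(\tfrac34-\tfrac38\big)=\tfrac3{16}.$$
For $D=c_1(\mathcal O_Y(1))$, the divisor equation gives $\langle D,D,D\rangle_{2\beta_0}=\frac32$. So the coefficient of $q^{2\beta_0}$ in $D\circ D$ is not integral, and (3) cannot hold without $\mathfrak a$.

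## References

[AGOT] D. Abramovich, T. Graber, M. Olsson, H.-H. Tseng, *On the global quotient structure of the space of twisted stable maps to a quotient stack*, J. Algebraic Geom. 16 (2007).

[AGV1] D. Abramovich, T. Graber, A. Vistoli, *Algebraic orbifold quantum products*, Contemp. Math. 310 (2002); arXiv:math/0112004.

[AGV2] D. Abramovich, T. Graber, A. Vistoli, *Gromov–Witten theory of Deligne–Mumford stacks*, Amer. J. Math. 130 (2008).

[AMS] M. Abouzaid, M. McLean, I. Smith, *Gromov–Witten invariants in complex and Morava-local K-theories*, arXiv:2307.01883.

[An] T. Annala, *Ample line bundles, global generation and $K_0$ on quasi-projective derived schemes*, arXiv preprint (2019).

[AV] D. Abramovich, A. Vistoli, *Compactifying the space of stable maps*, J. Amer. Math. Soc. 15 (2002).

[BX1] S. Bai, G. Xu, *A new transversality condition on orbifolds and integer-valued Gromov–Witten type invariants*, arXiv:2201.02688.

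[BX2] S. Bai, G. Xu, *Integral Hamiltonian Floer theory: Foundations*, arXiv:2606.15847.

[EG] D. Edidin, W. Graham, *Equivariant intersection theory*, Invent. Math. 131 (1998).

[EHKV] D. Edidin, B. Hassett, A. Kresch, A. Vistoli, *Brauer groups and quotient stacks*, Amer. J. Math. 123 (2001).

[EJK] D. Edidin, T. Jarvis, T. Kimura, *Logarithmic trace and orbifold products*, Duke Math. J. 153 (2010).

[FN] L. Fu, M. T. Nguyen, *Orbifold products for higher K-theory and motivic cohomology*, arXiv:1809.03710.

[FO] K. Fukaya, K. Ono, *Floer homology and Gromov–Witten invariant over integer of general symplectic manifolds: summary*, Adv. Stud. Pure Math. 31 (2001).

[FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62 (1997).

[Fu] W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.

[Gi] A. Givental, *On the WDVV equation in quantum K-theory*, Michigan Math. J. 48 (2000).

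[HLP] D. Halpern-Leistner, A. Preygel, *Mapping stacks and categorical notions of properness*, Compos. Math. 159 (2023).

[Kh] A. Khan, *Virtual fundamental classes of derived stacks I*, arXiv:1909.01332.

[Kr1] A. Kresch, *Cycle groups for Artin stacks*, Invent. Math. 138 (1999).

[Kr2] A. Kresch, *On the geometry of Deligne–Mumford stacks*, Proc. Sympos. Pure Math. 80 (2009).

[Le] Y.-P. Lee, *Quantum K-theory I: Foundations*, Duke Math. J. 121 (2004).

[LP] M. Levine, R. Pandharipande, *Algebraic cobordism revisited*, Invent. Math. 176 (2009).

[Ol] M. Olsson, *(Log) twisted curves*, Compos. Math. 143 (2007).

[Pa] B. Parker, *Integral counts of pseudo-holomorphic curves*, arXiv:1309.0585.

[RT] Y. Ruan, G. Tian, *A mathematical theory of quantum cohomology*, J. Differential Geom. 42 (1995).
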